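# A short proof of the classification of the strong Gelfand subgroups of the hyperoctahedral groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can, She and Speyer classified the strong Gelfand subgroups of the hyperoctahedral group $B_n$ by a long case analysis, starting from the corresponding classification for $S_n$. We give a short proof that uses only textbook facts and does not assume the classification for $S_n$. It also shows, without a computer, that their list is complete for $n=7$.

## 1. Introduction

All groups are finite and all characters are complex. A subgroup $K\le G$ is *strong Gelfand* if every irreducible character of $G$ restricts to $K$ without multiplicities. Equivalently, every irreducible character of $K$ induces to $G$ without multiplicities.

Regard $B_n=C_2\wr S_n$ as the group of signed permutation matrices, and $S_n$ as the subgroup of permutation matrices. Let $g\mapsto\bar g$ be the map $B_n\to S_n$ that forgets signs. A *sign character* is a homomorphism to $\{\pm1\}$. Put $\varepsilon(g)=\operatorname{sgn}\bar g$, let $\delta(g)$ be the product of the nonzero entries of $g$, and set
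$$D_n=\ker\delta,\qquad H_n=\ker\varepsilon\delta,\qquad J_n=D_n\cap H_n .$$
For $K\le B_n$, write $\pm K=K\cdot\{\pm1\}$. Call the following subgroups of $B_n$ *listed*. All of them contain $-1$.

* **(a)** $B_n$ and $\ker\varepsilon$; also $D_n$ and $H_n$ if $n$ is even; also $J_n$ if $4\mid n$.
* **(b)** $B_{n-1}\times B_1$; also $D_{n-1}\times B_1$ and $H_{n-1}\times B_1$ if $n$ is odd.
* **(c)** $B_{n-2}\times B_2$, $B_{n-2}\times D_2$ and $B_{n-2}\times H_2$.

**Theorem 1.** *For $n\ge7$, a subgroup $K\le B_n$ is strong Gelfand if and only if $\pm K$ is conjugate to a listed group. The "if" part holds for all $n\ge3$. The "only if" part also holds when $n=6$ and $\bar K\ge A_6$.*

**Theorem 2.** *Let $F$ be a finite group and $\lambda$ a partition of $n$. Then $F\wr S_\lambda$ is strong Gelfand in $F\wr S_n$ if and only if $\lambda=(n-k,k)$ with $k\in\{0,1,2\}$.*

**Previous work.** Theorem 2 and the classification for $B_n$ are due to Can, She and Speyer [2]. They give the classification as a table [2, Table 1], which they show to be complete

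* for $n\ge6$ when $\bar K\ge A_n$,
* for $n\ge7$ when $\bar K=S_{n-1}\times S_1$,
* for $n\ge8$ in general.

Section 7 reads off this table from Theorem 1, in all these ranges. We do not redo the supplementary lists and computer counts in [2] for $n\le6$.

The proof in [2] is the only one I know. It uses the classification of the strong Gelfand subgroups of $S_n$ by Anderson, Humphries and Nicholson [1], Stembridge's results on $J_n$ [5], and a result on subdirect products. It treats five cases each for $\bar K=S_n$ and $\bar K=A_n$, eleven candidates for $S_{n-1}\times S_1$, and fourteen families for $S_{n-2}\times S_2$. See [6] for later work on $S_n$ and a survey.

**What is new.** Three steps replace this analysis.

1. Adjoining $-1$ does not affect the strong Gelfand property. This elementary remark reduces the table to at most nine groups for each $n$.
2. If $K$ is strong Gelfand, then *every* set stabilizer in $\bar K$ is strong Gelfand in the corresponding Young subgroup. This is restrictive enough that we do not need [1].
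3. The elements of order 3 in $K$ generate $J_m$ for some $m\ge n-2$. Three families of characters then exclude all remaining unlisted groups with $m<n$.

The projection to $S_n$ and the combination of Pieri's rule with index-two Clifford theory are as in [2], where several of our test characters, or close variants, also appear. Lemma 4 is a direct computation with Stembridge's associators [5]. Lemma 6 begins with Bochert's classical argument; see [3, §3.3].

## 2. Standard tools

We use three general facts.

**(G1)** A subgroup containing a strong Gelfand subgroup is strong Gelfand. By inflation of characters, a surjective homomorphism maps strong Gelfand subgroups to strong Gelfand subgroups.

**(G2)** If $Z$ is central in $G$, then $K$ is strong Gelfand if and only if $KZ$ is. Indeed, $Z$ acts by scalars on each irreducible $G$-module $V$, so $\operatorname{End}_K V=\operatorname{End}_{KZ}V$. A module is multiplicity-free exactly when its endomorphism algebra is commutative.

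**(G3)** Let $P$ be strong Gelfand in $G$, and let $\nu\ne1$ be a sign character of $P$. Then $\ker\nu$ fails to be strong Gelfand in $G$ exactly when some irreducible character of $G$ has two distinct constituents $\psi$ and $\nu\psi$ on $P$. This follows from
$$\langle\psi|_{\ker\nu},\psi'|_{\ker\nu}\rangle=\langle\psi+\nu\psi,\psi'\rangle\le2\qquad(\psi,\psi'\in\operatorname{Irr}P).$$
In particular, subgroups of index two are strong Gelfand.

Let $S^\lambda$ be the Specht module, $\chi^\lambda$ its character, and $c^\nu_{\lambda\mu}$ the Littlewood–Richardson coefficient. Pieri's rule says that $c^\nu_{\lambda,(k)}$ is $1$ if $\nu/\lambda$ is a horizontal strip of size $k$, and $0$ otherwise. The same holds for $(1^k)$ and vertical strips. We also need
$$c^{(a+b-3,2,1)}_{(a-1,1),(b-1,1)}=2\qquad(a,b\ge3).\tag{1}$$
Here the skew shape consists of three nonempty rows with no column in common, and the single entry $2$ goes in the second or the third.

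**Lemma 3.** *A strong Gelfand subgroup of $S_n$ has at most two orbits, and has no invariant subset of size $a$ with $3\le a\le n-3$.*

*Proof.* With three or more orbits, the restriction of $\chi^{(n-1,1)}$ contains the trivial character at least twice. The second claim follows from (1) and (G1). ∎

Let $U_1,\dots,U_r$ be the irreducible modules of $F$. The irreducible characters of $F\wr S_n$ are indexed by $r$-tuples of partitions of total size $n$. The character $[\lambda_1,\dots,\lambda_r]$ is induced from the outer product of the $F\wr S_{|\lambda_i|}$-modules $U_i^{\otimes|\lambda_i|}\otimes S^{\lambda_i}$ [4, §4.4]. For $n=m+k$,
$$\big\langle[\nu_1,\dots,\nu_r]\big|_{F\wr S_m\times F\wr S_k},\ [\lambda_1,\dots,\lambda_r]\times[\mu_1,\dots,\mu_r]\big\rangle=\prod_i c^{\nu_i}_{\lambda_i\mu_i}.\tag{2}$$
To see this, apply Frobenius reciprocity and induce in stages through $\prod_iF\wr S_{|\lambda_i|+|\mu_i|}$. The tensor powers of the $U_i$ extend to that group, so they pull out of the first induction. What remains is $\operatorname{Ind}(S^{\lambda_i}\boxtimes S^{\mu_i})$ in each factor.

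**Proof of Theorem 2.** If $k\le2$, each $\mu_i$ in (2) is empty, a row or a column, so the product is at most $1$ by Pieri's rule. The converse follows from (G1) and Lemma 3. ∎

For $B_n$, we have $[\lambda,\mu]=\operatorname{Ind}_{B_a\times B_b}^{B_n}(\chi^\lambda\times\delta\chi^\mu)$, where $a=|\lambda|$ and $b=|\mu|$. Writing $\lambda'$ for the conjugate partition, this gives
$$\varepsilon[\lambda,\mu]=[\lambda',\mu'],\qquad \delta[\lambda,\mu]=[\mu,\lambda],\qquad [\lambda,\mu]\big|_{S_n}=\sum_\nu c^\nu_{\lambda\mu}\chi^\nu.\tag{3}$$
We treat $\alpha=\delta$ and $\alpha=\varepsilon\delta$ together by writing $\alpha[\lambda,\mu]=[\mu^*,\lambda^*]$. Here $\lambda^*=\lambda$ in the first case and $\lambda^*=\lambda'$ in the second.

For $k=1,2$, let $\rho=[(k-1),(1)]$ be the natural character of $B_k$. It is the only irreducible character of $B_k$ whose kernel does not contain $-1$.

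## 3. The listed groups are strong Gelfand

The groups $B_{n-1}\times B_1$ and $B_{n-2}\times B_2$ are strong Gelfand by Theorem 2. For the other groups in (b) and (c), we apply (G3) with $\alpha\in\{\delta,\varepsilon\delta\}$.

For (b), suppose that an irreducible character of $B_n$ contains both $[\lambda,\mu]\times\xi$ and $[\mu^*,\lambda^*]\times\xi$ on $B_{n-1}\times B_1$. By (2), both pairs arise from its label by removing a box from the same component, determined by $\xi$. They therefore agree in the other component. Hence $\mu=\lambda^*$, and the two constituents are equal.

For (c), suppose that it contains both $\phi\times[\lambda,\mu]$ and $\phi\times[\mu^*,\lambda^*]$ on $B_{n-2}\times B_2$. Comparing sizes in (2) gives $|\lambda|=|\mu|=1$. Again the two constituents are equal.

The groups in (a) have index at most two, except for $J_n$.

**Lemma 4.** *For $n=2h$, the group $J_n$ is strong Gelfand in $B_n$ if and only if $h$ is even.*

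*Proof.* For $\chi\in\operatorname{Irr}B_n$, the number $\langle\chi|_{J_n},\chi|_{J_n}\rangle$ counts the $\alpha\in\{1,\varepsilon,\delta,\varepsilon\delta\}$ with $\alpha\chi=\chi$. A repeated constituent forces this number to be $4$. By (3), it is $4$ exactly when $\chi=[\lambda,\lambda]$ with $\lambda=\lambda'$ a partition of $h$. If $h$ is odd, such a $\lambda$ exists, namely a hook.

Realize such a $\chi$ on
$$V=\mathbb CB_n\otimes_{\mathbb C[B_h\times B_h]}(S^\lambda\otimes S^\lambda),$$
where $(a,b)$ acts on $S^\lambda\otimes S^\lambda$ as $\delta(b)\,\bar a\otimes\bar b$. Since $\lambda=\lambda'$, there is $s\in GL(S^\lambda)$ with $s\sigma=\operatorname{sgn}(\sigma)\sigma s$ for all $\sigma\in S_h$. Let $w=\prod_{i\le h}(i,\,h+i)$, so that $(a,b)w=w(b,a)$. These relations show that
$$T_\varepsilon(g\otimes u\otimes v)=\varepsilon(g)\,g\otimes su\otimes sv,\qquad T_\delta(g\otimes u\otimes v)=\delta(g)\,gw\otimes v\otimes u$$
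are well-defined invertible operators on $V$.

Under conjugation by $B_n$, the operators $1,T_\varepsilon,T_\delta,T_\varepsilon T_\delta$ transform by the distinct characters $1,\varepsilon,\delta,\varepsilon\delta$. So they form a basis of $\operatorname{End}_{J_n}V$. Finally,
$$T_\varepsilon T_\delta=\varepsilon(w)\,T_\delta T_\varepsilon=(-1)^h\,T_\delta T_\varepsilon ,$$
so this algebra is commutative exactly when $h$ is even. ∎

Together with (G2), this proves the "if" part of Theorem 1.

## 4. The image in $S_n$

In Sections 4–6, $K$ is a strong Gelfand subgroup of $B_n$ and $\Gamma=\bar K$. For $\Delta\subseteq\{1,\dots,n\}$, let $S_\Delta$ be the group of permutations supported in $\Delta$. Let $\Gamma_\Delta$ be the *setwise* stabilizer of $\Delta$ in $\Gamma$.

**Lemma 5.** *For every $\Delta$, the group $\Gamma_\Delta$ is strong Gelfand in $S_\Delta\times S_{\Delta^c}$.*

*Proof.* Let $Q=B_\Delta\times B_{\Delta^c}$ be the preimage of $S_\Delta\times S_{\Delta^c}$, and let $\theta$ be its sign character $1\times\delta$. Note that $K\cap Q$ maps onto $\Gamma_\Delta$.

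For $\phi\in\operatorname{Irr}(S_\Delta\times S_{\Delta^c})$, the character $\operatorname{Ind}_Q^{B_n}(\theta\phi)$ is irreducible. By Mackey's formula, its restriction to $K$ contains $\operatorname{Ind}_{K\cap Q}^K\big((\theta\phi)|_{K\cap Q}\big)$. If $\phi|_{\Gamma_\Delta}$ contained some $\psi$ twice, this restriction would contain $\operatorname{Ind}_{K\cap Q}^K(\theta\psi)$ twice. ∎

**Lemma 6.** *If $n\ge7$, then $\Gamma$ contains a 3-cycle.*

*Proof.* Let $t(L)$ be the sum of the irreducible character degrees of a group $L$. If $L\le L'$, then $t(L)\le t(L')$, because each irreducible character of $L$ occurs in the restriction of one of $L'$. Put $t_j=t(S_j)$. Let $d_j$ be the largest irreducible degree of $S_j$, and $p(j)$ the number of partitions of $j$. The first values are:

| $j$ | $0,1$ | $2$ | $3$ | $4$ | $5$ | $6$ |
|---|---|---|---|---|---|---|
| $d_j$ | 1 | 1 | 2 | 3 | 6 | 16 |
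| $t_j$ | 1 | 2 | 4 | 10 | 26 | 76 |

Lemma 5 gives, for every $\Delta$,
$$d_{|\Delta|}\,d_{n-|\Delta|}\le t(\Gamma_\Delta).\tag{4}$$

Suppose that $\Gamma$ has no 3-cycle. Choose $\Delta$ of largest size $a$ such that $\Gamma\cap S_\Delta=1$, and put $b=n-a$.

We claim that $\Gamma\cap S_{\Delta^c}=1$ too. Otherwise some $g$ in this group moves a point $x$. By maximality, some $h\in\Gamma\cap S_{\Delta\cup\{x\}}$ also moves $x$. The supports of $g$ and $h$ meet only in $x$, so their commutator is a 3-cycle. This proves the claim, and hence $b\le a$.

Since $\Gamma_\Delta$ acts faithfully on $\Delta^c$, inequality (4) gives
$$d_a\le t_b/d_b\le p(b)\le p(a).$$
Thus $a!\le p(a)d_a^2\le p(a)^3$. This fails for $a=7$, since $5040>15^3$. It then fails for all larger $a$, because $p(a+1)\le2p(a)$: deleting the last box of the last row is at most two-to-one. So $b\le a\le6$.

The table now gives $d_a\le t_b/d_b<5$, so $a\le4$. As $a+b\ge7$ and $d_4d_3>t_3$, we must have $a=b=4$.

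Add one point to $\Delta$ to obtain a 5-set $\Sigma$. By the claim, $\Gamma_\Sigma$ acts faithfully on $\Sigma$. Its normal subgroup $\Gamma\cap S_\Sigma$ is nontrivial and has no 3-cycle, so $\Gamma_\Sigma$ acts as neither $A_5$ nor $S_5$. It therefore embeds in $S_4$, $S_3\times S_2$ or $\mathrm{AGL}_1(5)$. These groups have $t=10$, $8$ and $8$, whereas (4) requires $t(\Gamma_\Sigma)\ge d_5d_3=12$. ∎

**Proposition 7.** *If $n\ge7$, then after conjugation $A_m\le\Gamma\le S_m\times S_k$, where $n=m+k$ and $k\le2$.*

*Proof.* A group generated by 3-cycles is the product of the alternating groups on its nontrivial orbits. Let $\Omega_1,\dots,\Omega_r$ be these orbits for the normal subgroup generated by all 3-cycles in $\Gamma$. Then $r\ge1$, each has at least three points, and $\Gamma$ permutes them. The set $\Omega_0$ of remaining points is $\Gamma$-invariant, so $|\Omega_0|\le2$ by (G1) and Lemma 3.

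It remains to exclude $r\ge2$. In that case, form a set $\Delta$ as follows.

* If $r\ge3$ or $\Omega_0\neq\emptyset$, take one point of $\Omega_1$, two points of $\Omega_2$, and either three points of $\Omega_3$ or one point of $\Omega_0$.
* Otherwise we may assume $|\Omega_1|\ge4$. Take four points of $\Omega_1$ and three points of $\Omega_2$.

The nonempty sets $\Delta\cap\Omega_i$ with $i\ge1$ have different sizes, so $\Gamma_\Delta$ preserves every chosen piece. But its image in $S_\Delta$ is strong Gelfand by Lemma 5 and (G1). This contradicts Lemma 3. ∎

## 5. The elements of order three

Under either hypothesis of the "only if" part of Theorem 1, we may now assume
$$K\le P:=B_m\times B_k,\qquad A_m\le\Gamma,\qquad k\le2,\quad m\ge5,\quad n\ge6.$$
We identify $B_m$ with the first factor of $P$. It acts on $\mathbb C^m$, with basis $e_1,\dots,e_m$.

**Proposition 8.** *$K$ contains $J_m$.*

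*Proof.* Let $R\trianglelefteq K$ be generated by the elements of order 3 in $K$. Since $P/J_m$ is a 2-group, $R\le J_m$. If $g\in K$ lifts a 3-cycle, then $g^4$ is a lift of order 3. Such a lift fixes the basis vectors outside the cycle. In particular, $\bar R=A_m$.

Suppose that $R$ contains a diagonal matrix $v$ that is not scalar on $\mathbb C^m$. Choose a 3-cycle in $A_m$ on whose support $v$ is not constant. The commutator of $v$ with a lift of this cycle has exactly two entries $-1$. Its conjugates under $R$ generate all diagonal matrices in $J_m$. Hence $R=J_m$, as required.

Suppose instead that every diagonal matrix in $R$ is scalar on $\mathbb C^m$. For $3\le j\le m$, let $c_j\in R$ be a lift of $(1\,2\,j)$ of order 3. After conjugating by a diagonal matrix, we have
$$c_j:\quad e_j\mapsto e_1,\qquad e_1\mapsto\sigma_je_2,\qquad e_2\mapsto\sigma_je_j,$$
with $\sigma_j=\pm1$ and $\sigma_3=1$. If $\sigma_j=-1$, then $(c_3c_j)^2$ is diagonal, negates $e_1$, and fixes $e_l$ for $l\notin\{1,2,3,j\}$. This is impossible because $m\ge5$.

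So the $c_j$ are permutation matrices, and $A_m\le R\le\pm A_m$ inside $B_m$. As $R$ is generated by elements of order 3, $R=A_m$. Therefore $K$ preserves the line of $R$-fixed vectors in $\mathbb C^m$, which is spanned by $e_1+\dots+e_m$. This means that $K\le\pm(S_m\times B_k)$. By (G1) and (G2), $S_m\times B_k$ is strong Gelfand.

For $k=0$, this contradicts (1) and (3), applied to $[(2,1),(n-4,1)]$. For $k\ge1$, the restriction of $[(k+1,1),(m-2)]$ to $P$ contains
$$[(2),(m-2)]\times1\qquad\text{and}\qquad[(1,1),(m-2)]\times1 .$$
By (3) and Pieri's rule, both contain $\chi^{(m-1,1)}\times1$ on $S_m\times B_k$. This is again a contradiction. ∎

## 6. End of the proof of Theorem 1

Replace $K$ by $\pm K$. We have $J_m\le K\le P$ and $-1\in K$, and we must show that $K$ is listed.

If $k=0$, then $K$ is one of $B_n$, $\ker\varepsilon$, $D_n$, $H_n$, $J_n$. The last three contain $-1$ only when $n$ is even. By Lemma 4, $K$ is in (a).

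Now let $k\in\{1,2\}$. Fix a self-conjugate partition $\tau$ of $m-2$, which exists because $m-2\ge3$. Let $\tau^+$ be $\tau$ with $k-1$ boxes added to its first row. Consider the following irreducible characters $\phi$ of $B_m$ and $\chi$ of $B_n$.

| Row | Conditions | $\phi$ | $\alpha\phi$ | $\chi$ |
|---|---|---|---|---|
| I | $\alpha=\varepsilon$ | $[\tau,(2)]$ | $[\tau,(1,1)]$ | $[\tau^+,(2,1)]$ |
| II | $\alpha\in\{\delta,\varepsilon\delta\}$, $m=2r$, $k=2$ | $[(r),(r-1,1)^*]$ | $[(r-1,1),(r)^*]$ | $[(r,1),(r,1)^*]$ |
| III | $\alpha\in\{\delta,\varepsilon\delta\}$, $m=2r+1$ | $[(r),(r+1)^*]$ | $[(r+1),(r)^*]$ | $[(r+k),(r+1)^*]$ |

In every row $\alpha\phi\ne\phi$. By (2) and Pieri's rule:

* in rows I and II, $\chi|_P$ contains $\phi\times\rho$ and $\alpha\phi\times\rho$;
* in row III, $\chi|_P$ contains $\phi\times1$ and $\alpha\phi\times\rho$.

Let $z$ be the central element $(1,-1)$ of $B_m\times B_k$.

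**Case 1: $z\in K$.** The quotient $P/(J_m\times\{\pm1\})$ is an elementary abelian 2-group. So $K$ is the common kernel of a group $X$ of sign characters $\alpha\times\beta$ of $P$, with $\alpha,\beta\in\{1,\varepsilon,\delta,\varepsilon\delta\}$. The kernel of each member of $X$ is strong Gelfand by (G1).

Let $\alpha\times\beta\in X$. Since $\pm z\in K$, we have $\alpha(-1)=\beta(-1)=1$. In particular, $\beta\rho=\rho$. By (G3) and row I, $\alpha\ne\varepsilon$. If $\alpha\in\{\delta,\varepsilon\delta\}$, then $\alpha(-1)=1$ forces $m$ to be even, and (G3) with row II then forces $k=1$.

If $k=1$, then $\beta=1$. Thus either $X$ is trivial, or $n$ is odd and $X$ is generated by one of $\delta\times1$ and $\varepsilon\delta\times1$. So $K$ is in (b).

If $k=2$, then $\alpha=1$. Also $\beta\neq\varepsilon$, since otherwise $\Gamma$ would have three orbits. Thus $X$ is trivial or is generated by one of $1\times\delta$ and $1\times\varepsilon\delta$. So $K$ is in (c).

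**Case 2: $z\notin K$.** Then $-z=(-1,1)\notin K$. Since $J_m\le K$, this forces $m$ to be odd. Case 1 applied to $K\langle z\rangle$ gives $K\langle z\rangle=B_m\times M$ for some $M\le B_k$.

Hence $K$ is the kernel of a sign character $\alpha\times\beta$ of $B_m\times M$, with $\alpha(-1)=\beta(-1)=-1$. It follows that $\alpha\in\{\delta,\varepsilon\delta\}$. It also follows that $\operatorname{Ind}_M^{B_k}\beta$ is a multiple of $\rho$, so $\beta$ occurs in $\rho|_M$. The character $\chi$ of row III therefore contains both $\phi\times1$ and $\alpha\phi\times\beta$ on $B_m\times M$. This contradicts (G3), so Case 2 does not occur.

Theorem 1 is proved. ∎

## 7. Recovering the table of Can, She and Speyer

Call a sign character *odd* if it takes the value $-1$ at $-1$. For a listed group $Q$, the subgroups $K$ with $\pm K=Q$ are $Q$ itself and the kernels of its odd sign characters. In the ranges of Theorem 1, these characters are trivial on $J_m$ by Proposition 8.

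The groups $B_2$ and $H_2\cong C_4$ have no odd sign character, since $-1$ is a square in them. The group $D_2=\{\pm1\}\times S_2$ has two, and they are conjugate under $B_2$. Let $\eta$ be the one with kernel $S_2$. Up to conjugacy, the odd characters and their kernels are then as follows.

| $n$ | $Q$ | Odd characters | Kernels |
|---|---|---|---|
| odd | $B_n$ | $\delta,\ \varepsilon\delta$ | $D_n,\ H_n$ |
| odd | $\ker\varepsilon$ | $\delta$ | $J_n$ |
| odd | $L\times B_1$, for $L=B_{n-1},D_{n-1},H_{n-1}$ | $\alpha\times\delta$, any $\alpha$ | the graphs $\{(g,\alpha(g)):g\in L\}$, respectively $4,2,2$ of them |
| odd | $B_{n-2}\times M$, for $M=B_2,D_2,H_2$ | $\delta\times\beta,\ \varepsilon\delta\times\beta$, with $\beta(-1)=1$ | $D_{n-2}\times M$, $H_{n-2}\times M$, and respectively $6,2,2$ non-direct products |
| odd | $B_{n-2}\times D_2$ | $1\times\eta,\ \varepsilon\times\eta$ | $B_{n-2}\times S_2$ and one non-direct product |
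| even | $B_{n-1}\times B_1$ | $1\times\delta,\ \varepsilon\times\delta,\ \delta\times1,\ \varepsilon\delta\times1$ | $B_{n-1}\times1$, the graph of $\varepsilon$, $D_{n-1}\times B_1$, $H_{n-1}\times B_1$ |
| even | $B_{n-2}\times D_2$ | $\alpha\times\eta$, any $\alpha$ | $B_{n-2}\times S_2$ and three non-direct products |

These kernels and the listed groups are exactly the entries of [2, Table 1].

No two of them are conjugate. Indeed, a conjugating element must preserve the orbits of sizes $m>k$, so it lies in $P$. The group $P$ normalizes each $Q$ and fixes each of the characters above, except that it interchanges the two odd characters of $D_2$. Counting gives the following.

**Corollary 9.** *For $n\ge7$, the number of conjugacy classes of strong Gelfand subgroups of $B_n$ is $37$ if $n$ is odd, $17$ if $n\equiv0\pmod4$, and $16$ if $n\equiv2\pmod4$.*

For $n=7$, this agrees with the count obtained by computer in [2].
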